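\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bmo}{\operatorname{BMO}}
\newcommand{\lsm}{\lesssim}
\newcommand{\one}{\mathbf 1}

\title[Kato--Ponce and fractional Leibniz]{A short proof of Li's Kato--Ponce inequality and fractional Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of D.~Li: the Kato--Ponce inequality with $J^{s-1}\partial f$ in place of $J^sf$, and the fractional Leibniz rule of arbitrary order, including its BMO endpoints and the range $\frac12<p\le1$. The main observation is that all the terms have pointwise majorants which vary slowly at their own scale. For such majorants the endpoint estimates reduce to H\"older's inequality, so one computation covers all exponents.
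\end{abstract}

\maketitle

\section{Introduction}

Write $J^s=(1-\Delta)^{s/2}$ and $D^s=(-\Delta)^{s/2}$ on $\R^d$, and let $\partial$ be the gradient. For $s>0$ and $1<p<\infty$, the commutator estimate of Kato and Ponce \cite{KP} reads
\[
\|J^s(fg)-fJ^sg\|_p\lsm\|J^sf\|_p\|g\|_\infty+\|\partial f\|_\infty\|J^{s-1}g\|_p .
\]
They asked whether $J^{s-1}\partial f$ can take the place of $J^sf$. Li answered this in \cite[Theorem 1.1]{Li}.

\begin{thm}\label{thm1}
If $s>0$, $1<p<\infty$ and $f,g\in\mathcal S(\R^d)$, then
\[
\|J^s(fg)-fJ^sg\|_p\lsm\|J^{s-1}\partial f\|_p\|g\|_\infty+\|\partial f\|_\infty\|J^{s-1}g\|_p .
\]
When $0<s\le1$ the last term can be omitted.
\end{thm}

The other main result of \cite{Li} extends the Leibniz rule of Kenig, Ponce and Vega \cite{KPV} from $0<s<1$ to every $s>0$. For a Fourier multiplier $A$ with symbol $\sigma$, let $A^\alpha$ be the multiplier with symbol $i^{-|\alpha|}\partial^\alpha\sigma$. The next statement contains Theorem 1.2 of \cite{Li}, which is the case $A=D^s$, and also Corollary 1.4 there.

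\begin{thm}\label{thm2}
Let $\sigma\in C^\infty(\R^d\setminus\{0\})$ be homogeneous of degree $s>0$. Let $s=s_1+s_2$ with $s_1,s_2\ge0$, and let $f,g\in\mathcal S(\R^d)$.
\begin{enumerate}
\item Let $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. If $p\le1$, assume that $s>\frac dp-d$ or that $\sigma$ is a polynomial (for $D^s$, that $s\in2\mathbb N$). Then
\[
\Big\|A(fg)-\sum_{|\alpha|\le s_1}\frac{\partial^\alpha f\,A^\alpha g}{\alpha!}-\sum_{|\beta|\le s_2}\frac{\partial^\beta g\,A^\beta f}{\beta!}\Big\|_p\lsm\|D^{s_1}f\|_{p_1}\|D^{s_2}g\|_{p_2}.
\]
\item For $1<p<\infty$,
\[
\Big\|A(fg)-\sum_{|\alpha|<s_1}\frac{\partial^\alpha f\,A^\alpha g}{\alpha!}-\sum_{|\beta|\le s_2}\frac{\partial^\beta g\,A^\beta f}{\beta!}\Big\|_p\lsm\|D^{s_1}f\|_{p}\|D^{s_2}g\|_{\bmo}.
\]
\item For $1<p<\infty$,
\[
\Big\|A(fg)-\sum_{|\alpha|\le s_1}\frac{\partial^\alpha f\,A^\alpha g}{\alpha!}-\sum_{|\beta|<s_2}\frac{\partial^\beta g\,A^\beta f}{\beta!}\Big\|_p\lsm\|D^{s_1}f\|_{\bmo}\|D^{s_2}g\|_{p}.
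\]
\end{enumerate}
\end{thm}

We obtain Theorem \ref{thm1} in its general form, \cite[Theorem 1.9]{Li}, since this needs no extra work.

\begin{thm}\label{thm3}
Let $s>0$, $1<p<\infty$ and $1<p_1,p_2,p_3,p_4\le\infty$, with $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. For $f,g\in\mathcal S(\R^d)$,
\[
\|J^s(fg)-fJ^sg\|_p\lsm\|J^{s-1}\partial f\|_{p_1}\|g\|_{p_2}+\|\partial f\|_{p_3}\|J^{s-2}\partial g\|_{p_4}.
\]
When $0<s\le1$ the last term can be omitted.
\end{thm}

The proofs in \cite{Li} use a paraproduct lemma based on $\mathcal H^1$--BMO duality, and estimate the frequency interactions separately according to which exponent is infinite. For $J^s$ they expand to second order and treat $s<1$, $s=1$ and $s>1$ in turn. For $p\le1$ they use a Fourier series expansion and bounds for shifted square functions, following \cite{GO}.

Other arguments cover parts of Theorem \ref{thm2} or closely related estimates. Fujiwara, Georgiev and Ozawa \cite{FGO} derive higher order rules for $1<p,p_1,p_2<\infty$ from the Coifman--Meyer theorem. D'Ancona \cite{DA} has a very short proof for $0<s_1,s_2<1$ and a restricted set of finite exponents. Lenzmann and Schikorra \cite{LS} treat orders below $2$ by harmonic extension.

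Our proof rests on two points. First, we bound every term pointwise by a product of two functions that vary slowly at the relevant scale. Such a product can be estimated after discarding half of each cube at that scale. On a suitable remaining half, the square function of a BMO function is bounded, and H\"older's inequality applies. The exponents therefore play no part in the frequency analysis. Second, we estimate the whole remainder at once. The remainder in the Leibniz rule is almost diagonal in the two frequencies, apart from explicit paraproducts, and the commutator with $J^s$ consists of three sums.

As a result we need no duality, interpolation inequality, Fourier series or bilinear multiplier theorem, and for $J^s$ a first order expansion is enough. We quote only the four classical linear facts listed in Section \ref{sec2}. The Kato--Ponce inequality itself is not used.

\begin{rem}
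The individual devices are not new. The frequency decomposition is Bony's \cite{Bo}. The Taylor expansion in Lemma \ref{taylor} and the use of $J^s-1$ follow \cite{Li}; compare also \cite{FGO}. Our majorants are a variant of Peetre's maximal function \cite{Pe}. The sets $E_k$ in Lemma \ref{prod} come from the stopping time of \cite{FS2,CMS}, in the form used by Frazier and Jawerth \cite[\S5]{FJ}, and that lemma is a discrete relative of the multiplication of tent spaces \cite{CMS,CV}. Lemma \ref{sums} is a case of the Nikol'skii representation \cite{RS}, which was recently applied to commutators with dyadic blocks in \cite{ZY}. What is offered here is the shorter route to Li's theorems that these devices give together.
\end{rem}

Section \ref{sec2} sets up the majorants and Section \ref{sec3} proves three lemmas about them. Theorem \ref{thm2} is proved in Section \ref{sec4}. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{sec5}, which does not depend on Section \ref{sec4}.

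\section{Notation and preliminaries}\label{sec2}

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and call the support of $\hat f$ the spectrum of $f$. Implied constants may depend on $d$, the symbol, the orders and the exponents. We set $X_q=L^q$ for $q<\infty$ and $X_\infty=\bmo$, so that $\|u\|_{X_q}\lsm\|u\|_q$ always. The notation $\|(c_k)_{\ell^r}\|_q$ means that the $\ell^r(\mathbb Z)$ norm is taken first. The Hardy--Littlewood maximal operator is $M$.

Fix a smooth radial $\phi_0$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_{\le k}$ have symbol $\phi_0(2^{-k}\xi)$, and put $P_k=P_{\le k}-P_{\le k-1}$. For the letters $u,v,f,g,F,G$ we abbreviate $u_k=P_ku$ and $u_{\le k}=P_{\le k}u$. These functions may be vector valued. By $|\xi|\sim2^k$ we mean $2^{k-3}\le|\xi|\le2^{k+3}$.

If $f\in\mathcal S$, then $\sum_k\|(1+|\xi|)^C\widehat{f_k}\|_{L^1\cap L^2}<\infty$ for every $C$. So for $f,g\in\mathcal S$ and a bilinear multiplier $B$ with polynomially bounded symbol, $\sum_{j,k}B(f_j,g_k)$ converges absolutely to $B(f,g)$ in $L^2\cap L^\infty$. This justifies all rearrangements below.

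Here are the facts that we quote.
\begin{itemize}
\item[(F1)] (\cite{FS1}) $\|(Mc_k)_{\ell^r}\|_q\lsm\|(c_k)_{\ell^r}\|_q$ for $1<q,r<\infty$, and $\|Mu\|_q\lsm\|u\|_q$ for $1<q\le\infty$.
\item[(F2)] (\cite[\S6.1]{G1}, \cite[\S2.2]{G2}) $\|(u_k)_{\ell^2}\|_q\lsm\|u\|_q$ for $1<q<\infty$. Conversely, $\|u\|_q\lsm\|(u_k)_{\ell^2}\|_q$ for $u\in L^2$ and $0<q<\infty$.
\item[(F3)] (\cite{FS2}, \cite[\S3.3]{G2}) If $\|v\|_{\bmo}\le1$, then $\|v_j\|_\infty\lsm1$ for all $j$, and $\sum_{2^{-j}\le\ell}\int_Q|v_j|^2\lsm|Q|$ for every cube $Q$ of side $\ell$.
\item[(F4)] (\cite[\S6.2]{G1}) A multiplier whose symbol satisfies $|\partial^\gamma m(\xi)|\lsm_\gamma|\xi|^{-|\gamma|}$ for all $\gamma$ is bounded on $L^q$, $1<q<\infty$.
\end{itemize}

Let $\omega(y)=(1+|y|)^{-2d-1}$ and define
\[
W_ku(x)=\int2^{kd}\omega(2^ky)\,|u(x-y)|\,dy .
\]
Then $W_ku\lsm Mu$. Suppose that $m$ is smooth, supported in $|\xi|\le2^{k+3}$, and $|\partial^\gamma m|\lsm_\gamma\lambda2^{-k|\gamma|}$ for all $\gamma$. Integration by parts shows that its kernel $K$ satisfies
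\begin{equation}\label{ker}
|K(y)|\lsm_L\lambda2^{kd}(1+2^k|y|)^{-L}\ \text{ for all }L,\qquad\text{so}\qquad|K*u|\lsm\lambda W_ku .
\end{equation}
If the bounds on $m$ are known only for $|\xi|\sim2^k$, we insert a cutoff to that annulus and still obtain
\begin{equation}\label{mult}
|\mathcal F^{-1}(m\,\widehat{u_k})|\lsm\lambda W_ku_k .
\end{equation}

Call a function $c\ge0$ \emph{$k$-slow} if
\[
c(x-y)\le C(1+2^k|y|)^Lc(x)\qquad\text{for all }x,y.
\]
Call a sequence $(c_k)$ \emph{slow} if each $c_k$ is $k$-slow with the same $C$ and $L$. In our applications $C$ and $L$ depend only on $d$. Since $\omega(z-y)\le(1+|y|)^{2d+1}\omega(z)$, the function $W_ju$ is $k$-slow whenever $j\le k+2$. Hence, for bounded $u$ and a fixed $\epsilon>0$, the sequences
\[
u_k^\flat=\sup_{j\le k}W_ju,\qquad u_k^\sharp=\sum_{j\le k+2}2^{-\epsilon(k-j)}W_ju_j
\]
are slow, and so is a product of two of them. By (F1), (F2) and Young's inequality for sequences,
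\begin{equation}\label{norms}
\|(u_k^\flat)_{\ell^\infty}\|_q\lsm\|u\|_q\quad(1<q\le\infty),\qquad
\|(u_k^\sharp)_{\ell^2}\|_q\lsm\|u\|_q\quad(1<q<\infty).
\end{equation}

\section{Paraproduct estimates}\label{sec3}

The first lemma is the only place where an infinite exponent needs attention.

\begin{lem}\label{prod}
Let $1<p_1,p_2\le\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}>0$. For bounded $u$ and $v$,
\begin{align}
\|(u_k^\sharp v_k^\sharp)_{\ell^1}\|_p&\lsm\|u\|_{X_{p_1}}\|v\|_{X_{p_2}},\label{ss}\\
\|(u_k^\flat v_k^\sharp)_{\ell^2}\|_p&\lsm\|u\|_{p_1}\|v\|_{X_{p_2}}.\label{fs}
\end{align}
\end{lem}

\begin{proof}
In \eqref{ss} we may assume $p_1<\infty$, by symmetry. If $p_2<\infty$, both estimates follow from H\"older's inequality and \eqref{norms}. So let $p_2=\infty$, $p_1=p$ and $\|v\|_{\bmo}=1$.

Let $Q$ be a cube of side $2^{-n}$. Cauchy--Schwarz and the bound $W_jv_j\lsm1$ give
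\[
\sum_{k\ge n}v_k^\sharp(x)^2\lsm1+\sum_{j\ge n}W_jv_j(x)^2\lsm1+\int\omega(y)\sum_{j\ge n}|v_j(x-2^{-j}y)|^2dy .
\]
For $j\ge n$ we have $Q-2^{-j}y\subset(1+2|y|)Q$. As $\omega(y)(1+2|y|)^d$ is integrable, (F3) yields $\int_Q\sum_{k\ge n}(v_k^\sharp)^2\le C_0|Q|$. Put
\[
E_n=\Big\{x:\ \sum_{k\ge n}v_k^\sharp(x)^2\le2C_0\Big\}.
\]
By Chebyshev's inequality, $E_n$ fills at least half of every cube of side $2^{-n}$. By the definition of $E_n$,
\begin{equation}\label{stop}
\sum_k(v_k^\sharp)^2\one_{E_k}\le2C_0\qquad\text{everywhere}.
\end{equation}

If $(c_k)$ is slow, then $c_k$ is comparable to $c_k(x)$ on the cube of side $2^{-k}$ centred at $x$. Hence $c_k^{1/2}\lsm M(c_k^{1/2}\one_{E_k})$, and (F1) with exponents $2p$ and $2r$ gives
\[
\|(c_k)_{\ell^r}\|_p\lsm\|(c_k\one_{E_k})_{\ell^r}\|_p,\qquad r=1,2 .
\]
Apply this to $u_k^\sharp v_k^\sharp$ with $r=1$, and to $u_k^\flat v_k^\sharp$ with $r=2$. H\"older's inequality, \eqref{norms} and \eqref{stop} finish the proof.
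\end{proof}

For the rest of this section, $A$ is a multiplier whose symbol is smooth away from the origin and satisfies, for some $\theta>0$ and positive numbers $a_k$ with $a_{k+1}\lsm a_k$,
\begin{equation}\label{sym}
|\partial^\gamma\sigma(\xi)|\lsm_\gamma a_k2^{-k|\gamma|}\quad(|\xi|\sim2^k),\qquad a_j\le2^{-\theta(k-j)}a_k\quad(j\le k).
\end{equation}

\begin{lem}\label{sums}
Let $\frac12<p<\infty$ and $H_k\in L^2$. Suppose $|H_k|\le c_k$, where $(c_k)$ is slow, and that the series below converge in $L^2$.
\begin{enumerate}
\item[(i)] If $H_k$ has spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$, then $\|\sum_kH_k\|_p\lsm\|(c_k)_{\ell^2}\|_p$.
\item[(ii)] If $H_k$ has spectrum in $|\xi|\le2^{k+4}$ and $\theta>\frac dp-d$, then $\|\sum_kAH_k\|_p\lsm\|(a_kc_k)_{\ell^2}\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $P_nH_k=0$ unless $|n-k|\le3$. In that case $|P_nH_k|\lsm c_k$, by \eqref{ker} and slowness. Now apply the second part of (F2).

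(ii) Choose $r\in[\frac12,1]$ with $r<p$ and $\tau:=\frac dr-d<\theta$; for $p>1$ take $r=1$. Put $\mu_k=(M(c_k^r))^{1/r}$. We have $P_nAH_k=0$ unless $n\le k+5$. For these $n$ we claim that
\begin{equation}\label{tail}
W_nc_k\lsm2^{\tau(k-n)}\mu_k .
\end{equation}
For $r=1$ this is just $W_nc_k\lsm Mc_k$. In general, averaging $c_k^r$ over the ball $B(x-y,2^{-k})$ shows that $c_k(x-y)\lsm(1+2^k|y|)^{d/r}\mu_k(x)$. Writing $c_k=c_k^{1-r}c_k^r$, we get
\[
W_nc_k(x)\lsm2^{\tau(k-n)}\mu_k(x)^{1-r}\int2^{nd}\omega(2^ny)(1+2^n|y|)^\tau c_k(x-y)^r\,dy .
\]
Since $\tau\le d$, the integral is $O(\mu_k(x)^r)$, which proves \eqref{tail}. By \eqref{ker}, \eqref{sym} and \eqref{tail},
\[
\Big|P_n\sum_kAH_k\Big|\lsm\sum_{k\ge n-5}a_nW_nc_k\lsm\sum_{k\ge n-5}2^{-(\theta-\tau)(k-n)}a_k\mu_k .
\]
Apply (F2), Young's inequality, and (F1) with exponents $p/r$ and $2/r$.
\end{proof}

The last lemma supplies all the cancellation.

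\begin{lem}\label{taylor}
Let $n\ge1$ and $u,g\in\mathcal S$, with the spectrum of $u$ in $|\xi|\le2^{k-2}$. Suppose that $|\partial^\gamma u|\le b$ for all $|\gamma|=n$ and that $|g_k|\le c$, where $b$ and $c$ are $k$-slow. Then
\[
\Big|A(ug_k)-\sum_{|\alpha|<n}\frac{\partial^\alpha u\,A^\alpha g_k}{\alpha!}\Big|\lsm a_k2^{-kn}\,bc .
\]
\end{lem}

\begin{proof}
Take a smooth $\psi$ supported in $\frac18\le|\xi|\le8$ and equal to $1$ near $\frac14\le|\xi|\le4$. Let $K$ be the kernel of $\sigma(\xi)\psi(2^{-k}\xi)$. The cutoff equals $1$ near the spectra of $g_k$ and $ug_k$. So $A(ug_k)=K*(ug_k)$ and $A^\alpha g_k=((-y)^\alpha K)*g_k$, and the expression to be estimated is
\[
\int K(y)\Big(u(x-y)-\sum_{|\alpha|<n}\partial^\alpha u(x)\frac{(-y)^\alpha}{\alpha!}\Big)g_k(x-y)\,dy .
\]
By Taylor's theorem and slowness, the integrand is $O\big(|K(y)||y|^n(1+2^k|y|)^{2L}b(x)c(x)\big)$. Now use \eqref{ker} with $\lambda=a_k$.
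\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Here \eqref{sym} holds with $a_k=2^{ks}$ and $\theta=s$. Put $F=D^{s_1}f$, $G=D^{s_2}g$ and
\[
R(f,g)=A(fg)-\sum_{|\alpha|<s_1}\frac{\partial^\alpha f\,A^\alpha g}{\alpha!}-\sum_{|\beta|\le s_2}\frac{\partial^\beta g\,A^\beta f}{\beta!}.
\]
It is enough to prove the single estimate
\begin{equation}\label{goal}
\|R(f,g)\|_p\lsm\|F\|_{p_1}\|G\|_{X_{p_2}},\qquad1<p_1<\infty,\quad1<p_2\le\infty,
\end{equation}
where $\frac1p=\frac1{p_1}+\frac1{p_2}$ and the assumption in (1) is made if $p\le1$. Indeed, (2) is the case $p_2=\infty$, and (3) is (2) with $f$ and $g$ exchanged. The expression in (1) differs from $R(f,g)$ by the terms with $|\alpha|=s_1$, and these obey the required bound by H\"older's inequality and (F4).

Let $\epsilon$ be the least of the numbers $|n-s_i|$, where $i=1,2$ and $n\ne s_i$ is an integer. Write $e_{jk}=W_jF_j\cdot W_kG_k$. By \eqref{mult},
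\begin{equation}\label{size}
|\partial^\alpha f_j\,A^\alpha g_k|\lsm2^{(j-k)(|\alpha|-s_1)}e_{jk},\qquad
|\partial^\beta g_k\,A^\beta f_j|\lsm2^{(k-j)(|\beta|-s_2)}e_{jk}.
\end{equation}
For $j\le k-3$, apply Lemma \ref{taylor} to $u=f_j$ with $n=\lfloor s_1\rfloor+1$. By \eqref{mult} we may take $b=C2^{j(n-s_1)}W_jF_j$ and $c=C2^{-ks_2}W_kG_k$. This gives
\begin{equation}\label{lh}
A(f_jg_k)=\sum_{|\alpha|\le s_1}\frac{\partial^\alpha f_j\,A^\alpha g_k}{\alpha!}+O\big(2^{(j-k)(n-s_1)}e_{jk}\big).
\end{equation}
The symmetric formula, with the sum over $|\beta|\le s_2$, holds for $k\le j-3$. From \eqref{size} and these two formulas we read off that, up to an error $O(2^{-\epsilon|j-k|}e_{jk})$,
\[
R(f_j,g_k)=
\begin{cases}
0,&k\le j-3,\\[2pt]
A(f_jg_k),&|j-k|\le2,\\[2pt]
\displaystyle\sum_{|\alpha|=s_1}\frac{\partial^\alpha f_j\,A^\alpha g_k}{\alpha!}-\sum_{|\beta|=s_2}\frac{A^\beta f_j\,\partial^\beta g_k}{\beta!},&j\le k-3.
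\end{cases}
\]
It remains to sum over $j$ and $k$.

\emph{The errors.} Grouping the terms according to $\max(j,k)$, we have
\[
\sum_{j,k}2^{-\epsilon|j-k|}e_{jk}\le2\sum_kF_k^\sharp G_k^\sharp ,
\]
and \eqref{ss} applies.

\emph{The diagonal piece.} This is $\sum_kAH_k$, where $H_k=\sum_{|j-k|\le2}f_jg_k$ has spectrum in $|\xi|\le2^{k+4}$ and $|H_k|\lsm2^{-ks}F_k^\sharp G_k^\sharp$. If $s>\frac dp-d$, which is automatic for $p\ge1$, use Lemma \ref{sums}(ii), the inclusion $\ell^1\subset\ell^2$ and \eqref{ss}. If $\sigma$ is a polynomial, the classical Leibniz rule and \eqref{mult} give $|A(f_jg_k)|\lsm e_{jk}$ for $|j-k|\le2$, so this piece joins the errors.

\emph{The low-high piece.} This is a finite combination of sums $\sum_ku_{\le k-3}v_k$. Here $(u,v)$ is either $(\partial^\alpha f,A^\alpha g)$ with $|\alpha|=s_1$, or $(A^\beta f,\partial^\beta g)$ with $|\beta|=s_2$. In both cases $u$ and $v$ arise from $F$ and $G$ by smooth multipliers homogeneous of degree $0$. Thus $\|u\|_{p_1}\lsm\|F\|_{p_1}$ by (F4), and $|u_{\le k-3}v_k|\lsm u_k^\flat G_k^\sharp$ by \eqref{ker} and \eqref{mult}. Lemma \ref{sums}(i) and \eqref{fs} give the bound in \eqref{goal}. \qed

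\section{Refined Kato--Ponce inequalities for $J^s$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $A=J^s-1$, so that $J^s(fg)-fJ^sg=A(fg)-fAg$. The symbol of $A$ is smooth and vanishes to second order at the origin. Hence \eqref{sym} holds with
\[
a_k=2^{2k}\lambda_k^{s-2},\qquad\lambda_k=\max(1,2^k),\qquad\theta=\min(s,2).
\]
Take $\epsilon=\theta$, and put $F=J^{s-1}\partial f$ and $G=J^{s-2}\partial g$. We have $\hat f=-i|\xi|^{-2}(1+|\xi|^2)^{(1-s)/2}\xi\cdot\hat F$, with a similar formula for $\hat g$. Since $a_k2^{-k}\lambda_k^{1-s}\le1$, \eqref{mult} gives
\begin{equation}\label{inv}
a_k|f_k|\lsm F_k^\sharp,\qquad a_k2^{-k}|g_k|\lsm G_k^\sharp .
\end{equation}
Splitting the pairs $(f_j,g_k)$ into $j\le k-3$ and $k\le j+2$, we write
\begin{align*}
A(fg)-fAg={}&\sum_kA(f_kg_{\le k+2})-\sum_kf_k\,Ag_{\le k+2}\\
&+\sum_k\big(A(f_{\le k-3}g_k)-f_{\le k-3}Ag_k\big)=:S_1-S_2+S_3 .
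\end{align*}

\emph{Estimate of $S_1$.} By \eqref{ker} and \eqref{inv}, $a_k|f_kg_{\le k+2}|\lsm F_k^\sharp g_k^\flat$. Lemma \ref{sums}(ii) and \eqref{fs} give $\|S_1\|_p\lsm\|F\|_{X_{p_1}}\|g\|_{p_2}$.

\emph{Estimate of $S_2$.} By \eqref{mult} and \eqref{sym}, $|Ag_{\le k+2}|\lsm\sum_{j\le k+2}a_jW_jg_j\lsm a_kg_k^\sharp$. Thus $|S_2|\lsm\sum_kF_k^\sharp g_k^\sharp$, and \eqref{ss} gives $\|S_2\|_p\lsm\|F\|_{X_{p_1}}\|g\|_{X_{p_2}}$.

\emph{Estimate of $S_3$.} The $k$th term $H_k$ has spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$. We have $|\partial f_{\le k-3}|\lsm(\partial f)_k^\flat$, so Lemma \ref{taylor} with $n=1$ and \eqref{inv} give $|H_k|\lsm(\partial f)_k^\flat G_k^\sharp$. By Lemma \ref{sums}(i) and \eqref{fs},
\[
\|S_3\|_p\lsm\|\partial f\|_{p_3}\|G\|_{X_{p_4}} .
\]
This proves the first assertion.

For $0<s\le1$ we use instead the majorants
\[
|\partial f_{\le k-3}|=|J^{1-s}P_{\le k-3}F|\lsm\lambda_k^{1-s}F_k^\flat,\qquad|g_k|\lsm g_k^\sharp .
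\]
The first is \eqref{ker} if $s=1$ or $k\le3$. Otherwise write $P_{\le k-3}=P_{\le0}+\sum_{0<j\le k-3}P_j$, apply \eqref{ker} to each term, and sum the geometric series $\sum_j2^{j(1-s)}$. Lemma \ref{taylor} now gives $|H_k|\lsm a_k2^{-k}\lambda_k^{1-s}F_k^\flat g_k^\sharp\le F_k^\flat g_k^\sharp$. As before, $\|S_3\|_p\lsm\|F\|_{p_1}\|g\|_{X_{p_2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $p_1=p_4=p$ and $p_2=p_3=\infty$ in Theorem \ref{thm3}, and note that $\|J^{s-2}\partial g\|_p\lsm\|J^{s-1}g\|_p$ by (F4).
\end{proof}

\begin{rem}
In each term a factor with a $\sharp$ majorant may be measured in BMO, while a factor with a $\flat$ majorant needs $L^\infty$. The $\flat$ factors in the first assertion are $g$ and $\partial f$. These are the two functions for which the counterexamples in \cite[\S7]{Li} rule out BMO.
\end{rem}

\end{document}
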